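# CHARGE GAP IN MOLECULAR CONDUCTORS WITH TWO-CHAIN ORBITALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-chain Hubbard model of a two-orbital molecular conductor with two electrons per site, keeping the interorbital repulsion $V$. For $V=0$ the state with partial charge transfer is a metal. We show that for every $V>0$ and all sufficiently large intraorbital repulsion $U$, the model has a charge gap at every level splitting, uniformly in its length. For arbitrary $U$ we prove a gap when the charge transfer is small. The main tool is a finite-size criterion for a charge gap that allows gapless neutral excitations.

## I. INTRODUCTION

A molecular crystal can conduct without counter-ions if electrons move from a lower orbital (LO) to an upper orbital (UO). This happens in TTF-TCNQ and in single-component molecular metals [1]. The number $x$ of electrons transferred per site depends on the level splitting $\Delta$ and on the Coulomb interactions.

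Tajima, Shiraishi and Kohmoto [2] described such systems by two Hubbard chains. They dropped the couplings between the chains and calculated $x$ from a fit to the Lieb–Wu energy [3]. For two electrons per site, their case d), they found insulators at $x=0$ and $x=1$ and a metal for $0<x<1$.

Here we restore the interorbital repulsion $V=U_{ul}$. Bosonization suggests that it binds electrons to holes and produces an excitonic insulator [4,5]. Such a phase is seen numerically in a spinless model [6], but we know of no proof for the model with spin.

The difficulty is that neutral excitations remain gapless at generic $x$ [7]. Stability theorems that start from a full spectral gap [8,9] therefore do not apply. The closest rigorous result is Grover's gap bound for the single-band Hubbard model [10]. It allows gapless neutral excitations, but on a chain it requires an interaction larger than $4(1+\sqrt2)t$ to cover all fillings of the attractive model.

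We obtain three results.

- **a)** For every $V>0$, however small, and all sufficiently large $U$, there is a charge gap for all $\Delta\ge0$.
- **b)** For arbitrary $U$, there is a charge gap when $x$ is small compared with $V/t$, up to a logarithm.
- **c)** For every $U>0$, the insulator at $x=1$ survives a small $V$.

Results a) and c) use one published Bethe-ansatz result, stated as (LW) below. Result b) and the finite-size criterion do not use it.

## II. MODEL HAMILTONIAN

As in Ref. [2], we give both chains the same hopping $t>0$ and repulsion $U$, and omit hopping between the UO and LO. On an open chain of $L$ sites,

$$
\begin{aligned}
H={}&-t\sum_{i,\sigma}\left(a^\dagger_{i\sigma}a_{i+1\sigma}+b^\dagger_{i\sigma}b_{i+1\sigma}+{\rm h.c.}\right)+\Delta\sum_i n_i^u\\
&+U\sum_i\left(n^u_{i\uparrow}n^u_{i\downarrow}+n^l_{i\uparrow}n^l_{i\downarrow}\right)+V\sum_i n_i^un_i^l-\mu_0(N_t-2L).
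\end{aligned}\tag{2.1}
$$

Here $a$ and $b$ refer to the UO and LO, $N_t$ is the electron number, and $\mu_0=(\Delta+U+2V)/2$. The substitution $b_{i\sigma}\to(-1)^ib^\dagger_{i\sigma}$ describes the LO by holes. After dropping a constant,

$$
H=H_{\rm hop}+\sum_i\left[\nu(n_i^e+n_i^h)+U(n^e_{i\uparrow}n^e_{i\downarrow}+n^h_{i\uparrow}n^h_{i\downarrow})-Vn_i^en_i^h\right],\tag{2.2}
$$

where $\nu=(\Delta+2V-U)/2$.

Put $q_i=n_i^e-n_i^h$ and $Q=\sum_iq_i=N_t-2L$. Let $E_0$ be the lowest eigenvalue of (2.2) over all particle numbers. We call $\mathcal E=\langle H\rangle-E_0$ the *excess energy* of a state. The degree of charge transfer $x(\Delta)$ is the right derivative of the concave function $e(\Delta)=\lim E_0/L$.

We say that there is a *charge gap* $\gamma>0$ if

$$
H-E_0\ge\gamma|Q|\qquad\text{for all }L.\tag{2.3}
$$

The density then stays at two electrons per site for chemical potentials within $\gamma$ of $\mu_0$. Adding an electron and removing one together cost at least $2\gamma$.

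We shall compare $H$ with the attractive Hubbard chain

$$
G=-t\sum_{i,\sigma}\left(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.}\right)+\sum_i\left[\nu(n_{i\uparrow}+n_{i\downarrow})-Vn_{i\uparrow}n_{i\downarrow}\right].\tag{2.4}
$$

For $G$ we put $q_i=n_{i\uparrow}-n_{i\downarrow}$. Its Bethe-ansatz solution has a nonzero critical magnetic field at every filling [3,11,12]. We use this result in the following form.

**(LW)** *For every $V>0$ and every real $\nu$ there is $\gamma_0>0$ such that the limiting ground-state energy per site of $G-\mu Q$ is constant for $|\mu|\le\gamma_0$.*

Below, $C$ and $c$ denote positive absolute constants that may change from line to line.

### A. Heights and two energy inequalities

Set $q_i=0$ outside the chain and define the integer *height* $\varphi_j=\sum_{i\le j}q_i$. A hop across the bond $(j,j+1)$ changes only $\varphi_j$, and by at most one. A given configuration allows at most four hops across each bond. The arguments of this section also apply to $q_i=n_i^e-1$ and to $q_i=n_i^h-1$.

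An *$\ell$-interval* is a set $I_p=\{(p-1)\ell+1,\dots,p\ell\}$ with $p\in\mathbb Z$. We write $\varphi(I)$ for the mean height on $I$. Then

$$
\varphi(I_{p+1})-\varphi(I_p)=\sum_i\tau_p(i)q_i,\qquad \tau_p(i)=\frac{\#\{j\in I_p:\ j<i\le j+\ell\}}{\ell}.\tag{2.5}
$$

These tent functions have slopes $\pm1/\ell$ and satisfy $\sum_p\tau_p(i)=1$ and $\sum_i\tau_p(i)=\ell$.

The first inequality is Gaussian domination, a known consequence of reflection positivity [13–15]. We include its proof.

**Lemma 1.** *Suppose $H=A\otimes1+1\otimes A+\frac12\sum_jX_j^2$, where $X_j=B_j\otimes1-1\otimes B_j$ and $A,B_j$ are real symmetric. Then every state satisfies $\mathcal E\ge\frac12\sum_j\langle X_j\rangle^2$.*

*Proof.* Take a Schmidt decomposition $\psi=\sum_\alpha w_\alpha u_\alpha\otimes\bar v_\alpha$. Put $\psi_u=\sum_\alpha w_\alpha u_\alpha\otimes\bar u_\alpha$, and define $\psi_v$ likewise. Terms acting on a single factor cancel in the following difference:

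$$
\langle H\rangle_\psi-\tfrac12\left(\langle H\rangle_{\psi_u}+\langle H\rangle_{\psi_v}\right)
=\tfrac12\sum_{j,\alpha,\beta}w_\alpha w_\beta\left|(u_\alpha,B_ju_\beta)-(v_\alpha,B_jv_\beta)\right|^2 .
$$

The left side is at most $\mathcal E$. On the right, keep the terms with $\alpha=\beta$ and apply the Cauchy–Schwarz inequality with $\sum w_\alpha^2=1$. ∎

Equation (2.2) has this form, with electrons and holes as the two factors and $B_i=\sqrt V n_i$. The proof also shows that $E_0$ is attained at $Q=0$, so $x$ has the same meaning as in Ref. [2]. With $g=V$ we obtain, for every state,

$$
\mathcal E\ge\frac g2\sum_i\langle q_i\rangle^2 .\tag{2.6}
$$

By (2.5) and Cauchy–Schwarz, (2.6) implies

$$
\sum_p\left\langle\varphi(I_{p+1})-\varphi(I_p)\right\rangle^2\le\frac{2\ell}{g}\,\mathcal E .\tag{2.7}
$$

The second inequality comes from cutting the chain. Let $H_S$ be the Hamiltonian of an interval $S$, let $E_S$ be its lowest eigenvalue, and put $\mathcal H_S=H_S-E_S$. Each bond term has norm $4t$ and has zero expectation in a product of number eigenstates. Hence, for $m$ disjoint intervals,

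$$
\sum_S\mathcal H_S\le H-E_0+8tm.\tag{2.8}
$$

For the same reason $E_S$ is subadditive and $E_S-4t$ is superadditive, so

$$
|S|e\le E_S\le|S|e+4t.\tag{2.9}
$$

For $G$ we use the analogous notation $G_S$, $E_S^G$, $\mathcal G_S$. In its case (2.9) holds with $2t$ in place of $4t$, also in a field.

### B. Locating an added charge

Let $\xi_1,\dots,\xi_m$ be real functions of the occupation configuration. To *read* them with precision $\eta$ means to make the measurement with Kraus operators

$$
M_z=\prod_k\eta^{-1/2}\cos\frac{\pi(\xi_k-z_k)}{2\eta}\;\mathbf 1_{|\xi_k-z_k|\le\eta},\qquad \int M_z^2\,dz=1.
$$

A reading turns a state into an ensemble. The member with outcome $z$ is supported on configurations with $|\xi_k-z_k|\le\eta$. Supports can only shrink, and ensemble averages of functions of the configuration are unchanged. The next lemma is a form of the IMS localization formula [16].

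**Lemma 2.** *A reading raises the mean energy by at most the expectation of*

$$
\mathcal C(\omega)=\frac{\pi^2t}{8\eta^2}\sum_{\omega'}\sum_k\left[\xi_k(\omega)-\xi_k(\omega')\right]^2,\tag{2.10}
$$

*where $\omega'$ runs over the configurations one hop away from $\omega$.*

*Proof.* In $\int M_zHM_z\,dz$, the element $H_{\omega\omega'}$ is multiplied by $\prod_kf(\xi_k(\omega)-\xi_k(\omega'))$. Here $f$ is the autocorrelation of the normalized cosine bump $\chi$. We have $0\le f\le1$ and

$$
1-f(s)=\tfrac12\|\chi-\chi(\cdot-s)\|_2^2\le\frac{\pi^2s^2}{8\eta^2}.
$$

Now use $1-\prod f\le\sum(1-f)$ and $2|\psi_\omega\psi_{\omega'}|\le|\psi_\omega|^2+|\psi_{\omega'}|^2$. ∎

In particular, reading the mean height of one $\ell$-interval costs at most $5t/(\eta^2\ell)$.

Two consecutive $\ell$-intervals $I,I'$ form a *marker* of a state, at level $s$ and with tolerance $A$, if every configuration in its support satisfies

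$$
\varphi(I)\le s+A,\qquad\varphi(I')\ge s-A.\tag{2.11}
$$

**Lemma 3.** *Let a state have charge $Q\ge1$, and let $\ell\ge1$ be an integer. A sequence of readings produces an ensemble in which every member has a marker of $\ell$-intervals, with tolerance $1/8$, at each of the levels $s=\frac14,\frac54,\dots,Q-\frac34$. The mean energy rises by at most $C_1tQ/\ell$, where $C_1=10^6$.*

*Proof.* We use bisection. The height is $0$ to the left of the chain and $Q$ to its right. For large $N$, the two $2^N\ell$-intervals that meet at the origin therefore form a marker with tolerance $0$ at all these levels.

Suppose a marker consists of $2^{k+1}\ell$-intervals and has tolerance $A$. Read the mean heights of their four halves with precision $\eta_k=2^{-k/3}/80$. The outcomes satisfy

$$
\min(z_1,z_2)\le s+A+\eta_k,\qquad\max(z_3,z_4)\ge s-A-\eta_k .
$$

Hence some $p$ has both $z_p\le s+A+\eta_k$ and $z_{p+1}\ge s-A-\eta_k$. These two halves form a marker with tolerance $A+2\eta_k$.

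Do this at every level for $k=N-1,\dots,0$. The final tolerance is at most $\sum_k2\eta_k<1/8$. The cost per level is at most $\sum_k20t/(\eta_k^22^k\ell)<C_1t/\ell$. ∎

### C. A finite-size criterion

Fix an integer $\lambda$, and call the $\lambda$-intervals *blocks*. Let $S$ consist of consecutive blocks with mean heights $y_1,\dots,y_m$. Define

$$
F_S=\sum_{k=1}^m d(y_k)+\sum_{k=1}^{m-1}|y_{k+1}-y_k|,\qquad d(y)={\rm dist}\left(y,\tfrac12\mathbb Z\right).
$$

An integer shift of all heights leaves $F_S$ unchanged, so $F_S$ depends only on the configuration in $S$. We say that ${\rm P}(M,n,\lambda)$ holds if

$$
F_S\le M\left(1+\mathcal H_S/t\right)\tag{2.12}
$$

for every $S$ of at most $n$ blocks. This condition concerns only chains of length at most $n\lambda$.

**Proposition.** *For every $M\ge1$ and $g>0$ there is an integer $n=n(M,g/t)$ with the following property. If (2.6) holds, and ${\rm P}(M,n,\lambda)$ holds for some $\lambda\ge256$, then (2.3) holds with $\gamma$ depending only on $M,g,t,\lambda$.*

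*Proof.* The operator $H$ conserves $Q$, and the hypotheses are symmetric under $q\to-q$. It therefore suffices to consider a state with $Q\ge1$ and $\mathcal E\le tQ/2$.

We shall choose integers $K$, $r$ and $R\ge\max(6K,2C_1)$, and put $n=Rr$. Call the $r\lambda$-intervals *cells*, and denote their mean heights by $Y_p$.

i) *Finding the markers.* Apply Lemma 3 with $\ell=Rr\lambda$. The mean excess energy becomes

$$
\mathcal E_1\le\mathcal E+\frac{C_1tQ}{Rr\lambda}\le tQ.
$$

For each member of the ensemble, let $X$ be the union of its at most $2Q$ marker intervals. For each such interval $S$, let $S^\circ$ consist of its blocks that lie inside the chain. Put $F=1+\sum_SF_{S^\circ}$. By (2.8) and (2.12), the ensemble average of $F$ is at most $20MQ$.

We also have

$$
\sum_{\text{blocks in }X}d(y_k)\le F,\qquad\sum_{\text{cells in }X}d(Y_p)\le F.\tag{2.13}
$$

Indeed, $d(Y_p)$ is bounded by $d(y_k)$ for any one block of the cell, plus the total variation of $y$ in that cell. Outside the chain $d$ vanishes. The term $1$ in $F$ covers the block or cell that crosses the right end.

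ii) *Reading the cells.* Let $\eta=1/128$. Let $\Phi$ equal $m/2$ on $[m/2-\eta,m/2+\eta]$ for each integer $m$, and interpolate linearly in between. Then $|\Phi(y)-y|\le\eta$, and $\Phi$ has slope at most $2$. For each cell in $X$, read with precision $\eta$ the average of $\Phi(y_k)$ over its $r$ blocks.

A hop changes one $y_k$ by at most $1/\lambda\le\eta/2$. It can therefore change $\Phi(y_k)$ only if $d(y_k)\ge\eta/2$. There are at most $2F/\eta$ such blocks. Each allows at most $4\lambda$ hops, and each hop changes the quantity being read by at most $2/(r\lambda)$. Lemma 2 gives

$$
\mathcal C\le\frac{C_2tF}{r^2\lambda},\qquad C_2=40\eta^{-3}.\tag{2.14}
$$

Consider one member of the resulting ensemble, with excess energy $\mathcal E'$, and put $u_p=\langle Y_p\rangle$. On its support, $|Y_p-u_p|\le4\eta=1/32$ for all cells in $X$. By (2.13), at most $32\langle F\rangle$ of these cells have $d(u_p)\ge1/16$.

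iii) *Counting the levels.* For a level $s$, call a cell of its marker *near* if $|u_p-s|<3/16$, and let $N_s$ be the number of near cells. Near cells have $d(u_p)\ge1/16$, and no cell is near two levels. Thus $\sum_sN_s\le32\langle F\rangle$.

Suppose $N_s<K$. Since $K\le R/6$, (2.11) forces a cell in $I$ with $u_p\le s-3/16$. Otherwise the mean of $u_p-s$ over $I$ would exceed $\frac3{16}\cdot\frac23=\frac18$. Likewise $I'$ contains a cell with $u_p\ge s+3/16$. The sequence $u_p$ therefore crosses the range $[s-3/16,s+3/16]$ in at most $K$ consecutive steps.

Let $\kappa_s(u)$ be the point of this range closest to $u$. Whether or not $N_s<K$, Cauchy–Schwarz gives

$$
1\le\frac{N_s}{K}+8K\sum_p\left[\kappa_s(u_{p+1})-\kappa_s(u_p)\right]^2 .
$$

The ranges for different levels are disjoint. Summing over the levels and using (2.7), we get

$$
Q\le\frac{32}{K}\langle F\rangle+8K\sum_p(u_{p+1}-u_p)^2\le\frac{32}{K}\langle F\rangle+\frac{16Kr\lambda}{g}\,\mathcal E'.
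$$

iv) *Choosing the constants.* Average over the ensemble, using i) and (2.14):

$$
Q\le\left[\frac{640M}{K}+\frac{16C_1Kt}{gR}+\frac{320C_2KMt}{gr}\right]Q+\frac{16Kr\lambda}{g}\,\mathcal E .
$$

Choose first $K$, and then $R$ and $r$, so that the bracket is at most $1/2$. These choices depend only on $M$ and $g/t$. We obtain (2.3) with $\gamma=\min\{t/2,\ g/(32Kr\lambda)\}$. ∎

### D. The criterion for the attractive chain

The next lemma uses slow spin rotations of Lieb–Schultz–Mattis type [17]. A related quantization of the twist operator, for ground states of fully gapped SU(2) chains, is proved in Ref. [18]. Here only a spin gap is available, and we need an inequality valid for all states.

**Lemma 4.** *Suppose (LW) holds with the constant $\gamma_0$, and put $M_0=1+22t/\gamma_0$. For every $n$, the chain $G$ satisfies ${\rm P}(M_0,n,\lambda)$ for all $\lambda\ge\lambda_0(n,\gamma_0/t)$.*

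*Proof.* Work on an interval $S$ of $m\le n$ blocks. By (LW) and (2.9),

$$
\gamma_0\sum_{i\in S}q_i\le\mathcal G_S+2t.\tag{2.15}
$$

Let $\mathcal R_\pm$ rotate the spin at site $i$ about the $y$ axis by $\pm\theta_i$. The on-site terms of $G$ are invariant. Averaging over the two signs multiplies each hopping term by $\cos[(\theta_{i+1}-\theta_i)/2]$, so

$$
\frac12\sum_\pm\mathcal R_\pm^\dagger\mathcal G_S\mathcal R_\pm\le\mathcal G_S+\frac t4\sum_i(\theta_{i+1}-\theta_i)^2.\tag{2.16}
$$

The same average turns $q_i$ into $q_i\cos\theta_i$.

i) *Total variation.* For signs $\epsilon_k$, take $\cos\theta_i=\frac12\sum_{k<m}\epsilon_k\tau_k(i)$ with $0\le\theta_i\le\pi$. Then $|\theta_{i+1}-\theta_i|\le2/(\sqrt3\lambda)$. Equations (2.5), (2.15) and (2.16) give

$$
\frac{\gamma_0}2\sum_k\epsilon_k(y_{k+1}-y_k)\le\mathcal G_S+2t+\frac{tn}{3\lambda}.
$$

Given any state, read all $y_k$ with precision $\eta=\lambda^{-1/3}$, at a cost of at most $5tn\lambda^{-1/3}$. For each outcome choose $\epsilon_k$ to be the sign of $z_{k+1}-z_k$. On the support of that member,

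$$
\epsilon_k(y_{k+1}-y_k)\ge|y_{k+1}-y_k|-4\eta.
$$

All the errors vanish as $\lambda\to\infty$. For large $\lambda$ we therefore have the operator inequality

$$
\sum_k|y_{k+1}-y_k|\le\frac2{\gamma_0}(\mathcal G_S+3t).\tag{2.17}
$$

ii) *Quantization.* Fix a parity of $k$, and put

$$
W^\pm=\sum_k{\rm dist}(y_{k+2}\pm y_k,\mathbb Z),
$$

where $k\le m-2$ has that parity. Then $W^-$ is bounded by the right side of (2.17).

Choose $\theta$ equal to successive multiples of $\pi$ on successive blocks of this parity, and interpolate linearly in between. Both rotations reverse $q_i$ on every second such block and preserve it on the others. Modulo $1$, $y_k$ is a linear function of the $q_i$ in its own block. Hence $\mathcal R_\pm^\dagger W^-\mathcal R_\pm=W^+$.

The last term in (2.16) is at most $\pi^2tn/(4\lambda)$, which is less than $t$ for large $\lambda$. Thus both $W^+$ and $W^-$ are at most $2(\mathcal G_S+4t)/\gamma_0$.

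Finally,

$$
2d(y_k)={\rm dist}(2y_k,\mathbb Z)\le{\rm dist}(y_{k+2}+y_k,\mathbb Z)+{\rm dist}(y_{k+2}-y_k,\mathbb Z).
$$

Sum over both parities, and bound $d$ by $1/4$ on the last two blocks. This gives $\sum_kd(y_k)\le4(\mathcal G_S+4t)/\gamma_0+1/2$. Adding (2.17) proves the lemma. ∎

The constant $M_0$ does not depend on $n$. This allows us to choose $n$ from the Proposition first, and $\lambda$ afterwards.

## III. RESULTS

### a) $({\rm UO})^{xL}({\rm LO})^{(2-x)L}$ at large $U$

This case covers the whole range of charge transfer, including the range that is metallic at $V=0$.

**Theorem 1.** *For every $V>0$ there are $U_0<\infty$ and $\gamma>0$, depending only on $V$ and $t$, such that*

$$
H-E_0\ge\gamma\,|N_t-2L|
$$

*for all $U\ge U_0$, all $\Delta\ge0$ and all $L$.*

*Proof.* i) *Comparison with $G$.* Fix $n$ and $\lambda$, and let $|S|\le n\lambda$. Let $\Pi$ project onto the configurations in $S$ with $n_i^e,n_i^h\le1$, and put $\Pi^\perp=1-\Pi$.

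In this subspace particles of the same chain cannot pass each other, so the order of their spins is conserved. Consequently $\Pi H_S\Pi$ is a direct sum of copies of all particle-number sectors of $G_S$. Electrons and holes play the roles of up and down spins, and $q_i$ has the same meaning in both models. In particular, $E_S\le E_S^G$.

Since $\Delta\ge0$, we have $\nu\ge V-U/2$. Removing one particle from a double occupancy of electrons or of holes lowers the on-site energy by at least

$$
\nu+U-2V\ge U/2-V.
$$

For $U\ge2V$, every configuration outside $\Pi$ therefore has on-site energy at least $E_S^G+U/2-V$.

The hopping term has norm at most $J=4tn\lambda$. Its part connecting $\Pi$ and $\Pi^\perp$ is bounded below by $-t\Pi-(J^2/t)\Pi^\perp$. Hence

$$
H_S-E^G_S\ge\Pi(H_S-E_S^G-t)\Pi+\left(\frac U2-V-J-\frac{J^2}t\right)\Pi^\perp.\tag{3.1}
$$

Take $U$ so large that the last coefficient exceeds $t\|F_S\|$ for all these $S$. This requirement does not depend on $\nu$. Since $F_S$ commutes with $\Pi$ and $\mathcal H_S\ge H_S-E_S^G$, condition ${\rm P}(M,n,\lambda)$ for $G$ implies ${\rm P}(2M,n,\lambda)$ for $H$.

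ii) *A neighborhood of one value of $\nu$.* Fix $\nu_0$, and take $M_0$ from (LW) and Lemma 4. Choose $n=n(4M_0,V/t)$ from the Proposition, and then $\lambda\ge256$ from Lemma 4.

If $|\nu-\nu_0|\le t/(4n\lambda)$, then $\mathcal G_S$ changes by at most $t$ in norm. So $G$ satisfies ${\rm P}(2M_0,n,\lambda)$ throughout this neighborhood. By i), $H$ satisfies ${\rm P}(4M_0,n,\lambda)$ there for all large $U$. The Proposition gives a gap that is uniform in the neighborhood and in $U$.

iii) *All values of $\nu$.* The on-site energy of $G$ can be written as

$$
(\nu-V/2)(n_{i\uparrow}+n_{i\downarrow})+\tfrac V2q_i^2.
$$

If $|\nu-V/2|\ge2t$, the empty or the full chain minimizes $G-\mu Q$ for all $|\mu|\le V/2$. Thus $\gamma_0=V/2$, and a single choice of $n$ and $\lambda$ works for all these $\nu$. The remaining values form a compact interval, which is covered by finitely many of the neighborhoods in ii). ∎

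For $V>4(1+\sqrt2)t$, statement (LW) also follows from Ref. [10], without the Bethe ansatz.

We now check that the theorem includes states with $0<x<1$. By (3.1) and (2.9), $e$ converges, as $U\to\infty$ at fixed $\nu$, to the energy per site $e^G(\nu)$ of $G$. This concave function equals $0$ for large positive $\nu$ and $2\nu-V$ for large negative $\nu$.

Put $\Omega=\sqrt{V^2+16t^2}$. On a long chain, adding one bound pair to the empty state costs $2\nu-\Omega$. Removing one pair from the full state costs $2(V-\nu)-\Omega$. Both costs are negative when

$$
-\Omega<\Delta-U<\Omega-2V.\tag{3.2}
$$

In this range $e^G<\min(0,2\nu-V)$, so the slopes of $e^G$ lie strictly between $0$ and $2$. By concavity, $0<x<1$ for every fixed $\Delta-U$ in (3.2) and all large $U$. At $V=0$ the range becomes $|\Delta-U|<4t$, which is the large-$U$ form of the metallic region of Ref. [2].

### b) $({\rm UO})^{xL}({\rm LO})^{(2-x)L}$ at small $x$

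This case concerns the onset of charge transfer. There is no restriction on $U$, and (LW) is not needed.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $V>0$, $0<\delta\le t$ and $0<\rho\le2$. If*

$$
x(\Delta-\delta)\le\rho\qquad\text{and}\qquad\rho\,\ln^2\frac{4t}{\rho\delta}\le c\,\frac Vt,\tag{3.3}
$$

*then the model at splitting $\Delta$ has a charge gap $\gamma=c\min(t,V\rho\delta/t)$.*

*Proof.* Again take a state with $Q\ge1$ and $\mathcal E\le tQ/2$. Let $\ell$ be the power of two satisfying

$$
\frac{C_3t}{\rho\delta}\le\ell<\frac{2C_3t}{\rho\delta},
$$

where $C_3$ is a large absolute constant.

i) *A cheaper search.* Concavity gives $e(\Delta-\delta)\ge e(\Delta)-\delta\rho$. Let $\mathcal N_S$ count the electrons and holes in $S$. Applying (2.9) at both splittings, we obtain

$$
\mathcal N_S\le2\rho|S|+2(\mathcal H_S+4t)/\delta.
$$

Let $X$ be a union of at most $4Q$ intervals of length $\Lambda\ge\ell$. At most $2\mathcal N_X+16Q$ hops can change a height in $X$. While the mean excess energy is at most $tQ$, (2.8) bounds the average of this number by $C\rho\Lambda Q$.

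Use this bound in the proof of Lemma 3, reading each interval only once if several markers share it. Step $k$ then costs at most $Ct\rho Q/(\eta_k^22^k\ell)$. The total is less than $tQ/2$ for large $C_3$. By induction the mean excess energy stays below $tQ$, and its final value is

$$
\mathcal E_1\le\mathcal E+Ct\rho Q/\ell.\tag{3.4}
$$

ii) *Markers force a height variance.* Let $J=I\cup I'$ be a marker for $m$ levels, and let ${\rm Var}_J$ be the variance of the numbers $\varphi_j$, $j\in J$. Put $D=\varphi(I')-\varphi(I)$, so that ${\rm Var}_J\ge D^2/4$.

If $m\ge2$, then (2.11) gives $D\ge m-5/4$. If $m=1$, then either $D\ge1/16$, or $\varphi(I)$ is at distance at least $1/16$ from the integers. In the latter case ${\rm Var}_J\ge1/512$, because all heights are integers. In every case ${\rm Var}_J\ge m/1024$.

Let $X$ be the union of the markers. Let $\Sigma_{\ell'}$ be the sum of the squared differences of mean heights between consecutive $\ell'$-intervals in $X$. The Haar decomposition of the variance gives

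$$
Q\le1024\sum_J{\rm Var}_J\le C\sum_{\ell'=1,2,4,\dots,\ell}\frac{\ell'}{\ell}\,\Sigma_{\ell'}.\tag{3.5}
$$

iii) *Bounding each scale.* Treat each $\ell'$ separately, starting from the ensemble of i). Read the mean heights of the at most $2Q\ell/\ell'$ intervals of length $\ell'$ in $X$, with precision $\eta$. By i), this costs at most $Ct\rho\ell Q/(\eta\ell')^2$.

After the reading, each difference lies within $4\eta$ of its expectation. Equation (2.7) therefore gives, for the ensemble average,

$$
\frac{\ell'}\ell\langle\Sigma_{\ell'}\rangle\le\frac{4\ell'^2}{V\ell}\mathcal E_1+CQ\left(\frac{t\rho}{V\eta^2}+\eta^2\right).
$$

Choose $\eta^2=\sqrt{t\rho/V}$, sum over $\ell'$, and insert (3.4) and (3.5):

$$
Q\le\frac{C\ell}{V}\mathcal E+CQ\left[\frac{t\rho}V+\sqrt{\frac{t\rho}V}\,\log_2(2\ell)\right].
$$

For small $c$, condition (3.3) makes the last term at most $Q/2$. Thus $\mathcal E\ge VQ/(2C\ell)$, which proves the theorem. ∎

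Two consequences are immediate.

First, take $\rho=2$ and $\delta=t$. There is then a charge gap for all $U$ and $\Delta$ once $V\ge Ct$.

Second, suppose the transfer sets in at $\Delta_c$ with $x(\Delta)\le A(\Delta_c-\Delta)^\beta$ for some $A,\beta>0$. Take $\delta=\Delta_c-\Delta$ and $\rho=A(2\delta)^\beta$. Condition (3.3) holds for small $\delta$, whatever the values of $U$ and $V>0$. A power-law onset therefore always leads into an insulator.

### c) $({\rm UO})^{L}({\rm LO})^{L}$

In this case both chains are half filled. At $V=0$ it is the insulator $x=1$ of Ref. [2].

**Theorem 3.** *For every $U>0$ there are $V_0,\gamma_1>0$ with the following property. If $0\le V\le V_0$ and $0\le\Delta<\gamma_1$, every ground state has exactly $L$ electrons in each orbital. The model then has a charge gap $(\gamma_1-\Delta)/2$.*

*Proof.* Put $q_i^e=n_i^e-1$ and $q_i^h=n_i^h-1$. At $\Delta=0$, up to a constant,

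$$
H=H_{\rm hop}+\frac{U-V}2\sum_i\left[(q_i^e)^2+(q_i^h)^2\right]+\frac V2\sum_i(q_i^e-q_i^h)^2 .
$$

Make a particle–hole transformation of the down spins. Then $q^e_i$ and $q^h_i$ become differences of up and down occupations. Lemma 1 applies with the two spin directions as the factors. For $V\le U/2$ it gives (2.6) for $q^e$, with $g=U/2$.

At $V=0$ the transformed UO chain is $G$ with attraction $U$ and $\nu=U/2$. Take its constant $M_0$, choose $n=n(2M_0,U/2t)$, and then choose $\lambda\ge256$ from Lemma 4. Switching on $V$ changes $\mathcal H_S$ by at most $2Vn\lambda$. Thus ${\rm P}(2M_0,n,\lambda)$ holds for $q^e$ when $2Vn\lambda\le t$.

The Proposition gives $H-E_0\ge\gamma_1|N_e-L|$, where $N_e=\sum_in_i^e$. The same bound holds for the hole number $N_h$. Averaging the two gives

$$
H-E_0\ge\frac{\gamma_1}{2}\left(|N_e-L|+|N_h-L|\right).
$$

A nonzero splitting adds $\frac\Delta2(N_e+N_h)$ to $H$. Both claims follow. ∎

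## IV. CONCLUSION

At two electrons per site, the interorbital repulsion changes the phase diagram of the two-chain model qualitatively. For any $V>0$ and sufficiently large $U$, the metal of the decoupled chains is replaced by an insulator with partial charge transfer. For arbitrary $U$, an insulator appears next to any power-law onset of the transfer. The insulator at $x=1$ is stable against small $V$.

The constants are far from optimal, and we have not estimated $U_0$ for real materials. The proofs use equal parameters on the two chains and the absence of interorbital hopping. They leave open the region of small $V$, moderate $U$ and intermediate $x$, and they do not treat the other fillings of Ref. [2]. Within the range proved, a metal requires an ingredient beyond (2.1), such as the three-dimensional overlap present in single-component molecular metals.
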